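\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bijective coarse equivalence of expanders]{Bijective coarse
equivalence of expander graphs without homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Braga, Farah, Vignati, and Willett used uniformly finite homology to
determine which coarse equivalences between coarse disjoint unions of expander
graphs are close to bijections. We give a short proof of their theorem. It uses
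only the finite marriage theorem and a one-line estimate: in an expander,
adding its boundary to a set multiplies the ratio of its size to the size of
its complement by a definite factor.
\end{abstract}

\maketitle

\section{Introduction}

This note is about when a map that preserves large scale geometry can be turned
into a bijection by moving its values a bounded distance. Two maps
$f,g\colon X\to Y$ into a metric space are \emph{close} if $d(f(x),g(x))$ is
bounded on $X$. A map $f$ between metric spaces is \emph{coarse} if
\[
\sup\{d(f(x),f(z))\mid d(x,z)\leq r\}<\infty\quad\text{for every } r>0.
\]
A coarse map $f\colon X\to Y$ is a \emph{coarse equivalence} if it has a
\emph{coarse inverse}, that is, a coarse map $f'\colon Y\to X$ with $f'\circ f$
close to $\mathrm{id}_X$ and $f\circ f'$ close to $\mathrm{id}_Y$. Our spaces
will be \emph{uniformly locally finite} (u.l.f.): balls of any fixed radius
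have bounded cardinality.

The comparison of coarse equivalences with bijective ones goes back to Gromov
\cite[\S1.A$'$]{Gromov}. By work of Nekrashevych (see \cite[IV.B.46]{Harpe})
and Whyte \cite{Whyte}, every coarse equivalence between non-amenable u.l.f.\
spaces is close to a bijection. For amenable spaces there are counting
obstructions; see for instance \cite{Dymarz}. A coarse disjoint union of
expander graphs (Definitions \ref{DefExpander} and \ref{DefUnion}) is amenable,
but Baudier, Braga, Farah, Vignati, and Willett showed that in this case the
only obstruction comes from the sizes of the graphs. Our purpose is to give a
simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{BBFVW}}]\label{ThmMain}
For a coarse equivalence $f\colon X\to Y$ between coarse disjoint unions of
expander graphs $X=\bigsqcup_nX_n$ and $Y=\bigsqcup_nY_n$, the following
conditions are equivalent.
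\begin{enumerate}
\item\label{Item1} Some bijective coarse equivalence $X\to Y$ is close to $f$.
\item\label{Item2} There is a bijection $i\colon N\to M$ between cofinite
subsets of $\N$ such that
\[
|X_n|=|Y_{i(n)}|\ \text{ and }\ f(X_n)\subseteq Y_{i(n)}
\quad\text{for all } n\in N,
\]
and
\[
\sum_{n\in\N\setminus N}|X_n|=\sum_{n\in\N\setminus M}|Y_n|.
\]
\end{enumerate}
\end{theorem}

The substance lies in \eqref{Item2}$\Rightarrow$\eqref{Item1}. The proof in
\cite{BBFVW}, which is the only one we have found in the literature, uses
expansion to bound $\big||A|-|f^{-1}(A)|\big|$ by a multiple of the size of the
boundary of $A$. It then invokes two theorems of Whyte
\cite[Theorems 7.6 and 1.1]{Whyte}. The first turns this bound into the
vanishing of a class in the uniformly finite homology of Block and Weinberger
\cite{BlockWeinberger}, and the second turns the vanishing into a bijection.
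Behind these theorems are an estimate on flows, several applications of the
infinite marriage theorem, and the Schr\"oder--Bernstein construction. Their
combination can be stated without mentioning homology, as in
\cite[Proposition 4.1]{GenevoisTessera}, but that statement is itself deduced
from Whyte's results.

We instead apply the finite marriage theorem directly to each pair
$X_n,Y_{i(n)}$. The point is to measure a subset $A$ of a finite set $G$ by its
\emph{odds} $|A|/|G\setminus A|$. Passing from $S\subseteq X_n$ to a fixed
neighborhood of $f(S)$ divides the odds by at most a constant. In an expander
with constant $h$, each further step outwards multiplies the odds by at least
$1+h$. After boundedly many steps the loss is recovered, and this is exactly
Hall's condition. The same computation covers small and large sets, and it
gives an explicit bound on the displacement.

Using the marriage theorem to find injections close to a given map is an idea
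of Nekrashevych and Whyte. It is applied to non-amenable spaces in
\cite[\S3.3]{BBFVW}, and our argument is a finite counterpart of that one.
Grabowski, M\'ath\'e, and Pikhurko \cite{GMP} also pass from expansion to
matchings, in a measurable setting. The geometric growth of odds is a familiar
phenomenon as well: Lemma \ref{LemmaOdds} is a combinatorial analog of Tanner's
spectral bound \cite{Tanner} and of the isoperimetric inequality for the
logistic distribution (see \cite{BobkovHoudre}). Our contribution is the
observation that this estimate, together with the coarse surjectivity of $f$,
replaces all of the homological machinery.

\subsection{Relation to rigidity of uniform Roe algebras}
In \cite{BBFVW}, Theorem \ref{ThmMain} is combined with a separate operator
algebraic argument to show that coarse disjoint unions of expanders with
isomorphic uniform Roe algebras are bijectively coarsely equivalent. Vignati
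\cite{Vignati} has since proved this for all u.l.f.\ spaces, so we do not
revisit the application. His theorem concerns coarse equivalences induced by
isomorphisms, whereas Theorem \ref{ThmMain} is a criterion for an arbitrary
coarse equivalence.

\subsection*{Outline of the paper}
In \S\ref{SecMatch} we prove a matching result for a single finite expander,
and in \S\ref{SubsecProof} we deduce Theorem \ref{ThmMain}. The two examples in
\S\ref{SubsecExamples}, which are not needed for the proof, show that neither
expansion nor coarse surjectivity can be dropped.

\subsection*{Graph conventions}
Graphs are finite, nonempty, simple, and undirected, and a connected graph is
regarded as its set of vertices with the path metric. For a subset $A$ of a
connected graph $G$ and an integer $r\geq0$, we let $B_r(A)$ be the set of
vertices of $G$ within distance $r$ of some point of $A$, and we put
$\partial A=B_1(A)\setminus A$. Thus $B_t(B_r(A))=B_{r+t}(A)$ for all integers
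$r,t\geq 0$.

\section{Expansion and matchings}\label{SecMatch}

This section contains the combinatorial part of the proof. We use the same
definition of expansion as \cite{BBFVW}.

\begin{definition}\label{DefExpander}
Given $k\in\N$ and $h>0$, a \emph{$(k,h)$-expander} is a graph $G$ with all
degrees at most $k$ such that
\[
|\partial A|\geq h\,\frac{|A|\,|G\setminus A|}{|G|}
\quad\text{for all } A\subseteq G.
\]
\end{definition}

Such a graph is connected, since every nonempty proper subset has a neighbor
outside it.

\begin{lemma}\label{LemmaOdds}
Let $G$ be a $(k,h)$-expander, let $A\subseteq G$, and let $t\geq 0$ be an
integer with $B_t(A)\neq G$. Then
\[
\frac{|B_t(A)|}{|G\setminus B_t(A)|}\geq(1+h)^t\,\frac{|A|}{|G\setminus A|}.
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $t=1$. Put $a=|A|$, $b=|G\setminus A|$, and
$e=|\partial A|$. Then $e<b$ and $e(a+b)\geq hab$, so
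\[
\frac{a+e}{b-e}-\frac ab=\frac{e(a+b)}{b(b-e)}\geq\frac{ha}{b-e}
\geq h\,\frac ab.\qedhere
\]
\end{proof}

The only result that we quote without proof is the finite marriage theorem.

\begin{theorem}[Hall \cite{Hall}]\label{ThmHall}
Let $(E_v)_{v\in V}$ be a finite family of finite sets such that
$|\bigcup_{v\in S}E_v|\geq|S|$ for all $S\subseteq V$. Then there is an
injective map $g$ on $V$ with $g(v)\in E_v$ for all $v\in V$.
\end{theorem}

\begin{proposition}\label{PropMatch}
Let $G$ be a $(k,h)$-expander, let $V$ be a set with $|V|\leq|G|$, and let
$f\colon V\to G$. Suppose that $c,t\geq0$ and $m\geq1$ are integers such that
\begin{enumerate}
\item[(a)] $B_c(f(V))=G$,
\item[(b)] every fiber of $f$ and every ball of radius $c$ in $G$ has at most
$m$ elements, and
\item[(c)] $(1+h)^t\geq m^2$.
\end{enumerate}
Then there is an injection $g\colon V\to G$ with $d(f(v),g(v))\leq c+t$ for all
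$v\in V$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{ThmHall} to the balls $E_v=B_{c+t}(\{f(v)\})$. Fix
$S\subseteq V$ and put
\[
A=B_c(f(S))\quad\text{and}\quad D=B_t(A)=\bigcup_{v\in S}E_v.
\]
We must show that $|D|\geq|S|$. This is clear if $D=G$, so assume that
$D\neq G$. The set $A$ contains $f(S)$, and by (a) every vertex outside $A$ is
within distance $c$ of $f(V\setminus S)$. Hence (b) gives
\[
|A|\geq\frac{|S|}{m}\quad\text{and}\quad
0<|G\setminus A|\leq m\,|V\setminus S|\leq m\,(|G|-|S|).
\]
By Lemma \ref{LemmaOdds} and (c),
\[
\frac{|D|}{|G|-|D|}\geq m^2\,\frac{|A|}{|G\setminus A|}
\geq\frac{|S|}{|G|-|S|}.
\]
Clearing denominators yields $|D|\geq|S|$.
\end{proof}

\section{From coarse equivalences to bijections}

\subsection{Expander graphs}\label{SubsecProof}
We now assemble the matchings of Proposition \ref{PropMatch} into a single
bijection. First we fix the terminology for unions.

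\begin{definition}\label{DefUnion}
A metric space $X=\bigsqcup_nX_n$ is a \emph{coarse disjoint union} of the
connected graphs $X_n$, called its \emph{pieces}, if its metric extends the
metric of each piece and, for every $s$, only finitely many pairs $n\neq n'$
satisfy $d(X_n,X_{n'})\leq s$. It is a \emph{coarse disjoint union of expander
graphs} if moreover $|X_n|\to\infty$ and all pieces are $(k,h)$-expanders for
the same $k$ and $h$.
\end{definition}

Call a piece $X_n$ \emph{$s$-isolated} if $d(X_n,X\setminus X_n)>s$. For each
$s$, all but finitely many pieces are $s$-isolated. In particular, $X$ is
u.l.f.\ when the degrees are uniformly bounded. We will also use two immediate
consequences of the definitions. A map close to a coarse equivalence is a
coarse equivalence. The inverse of a bijective coarse equivalence is coarse,
because it is close to any coarse inverse.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
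\eqref{Item2}$\Rightarrow$\eqref{Item1}: Let $f'$ be a coarse inverse of $f$,
and let $c$ be an integer such that $f'\circ f$ and $f\circ f'$ move every
point by at most $c$. Let $m$ bound the cardinalities of the balls of radius
$c$ in $X$ and in $Y$. Every $y\in Y$ is within distance $c$ of $f(X)$. The
fiber $f^{-1}(\{y\})$ lies in the ball of radius $c$ about $f'(y)$, so it has
at most $m$ elements. Fix an integer $t\geq 0$ with $(1+h)^t\geq m^2$, where
the $Y_n$ are $(k,h)$-expanders.

Let $N'$ be the set of $n\in N$ for which $Y_{i(n)}$ is $c$-isolated and
disjoint from the finite set $f(\bigsqcup_{j\notin N}X_j)$. As $i$ is
injective, $N'$ is cofinite and $f^{-1}(Y_{i(n)})=X_n$ for $n\in N'$. For such
$n$, isolation then shows that every point of $Y_{i(n)}$ is within distance $c$
of $f(X_n)$. So Proposition \ref{PropMatch} provides injections
$g_n\colon X_n\to Y_{i(n)}$, for $n\in N'$, with
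\[
d(f(x),g_n(x))\leq c+t\quad\text{for all }x\in X_n.
\]
They are bijections because $|X_n|=|Y_{i(n)}|$.

The remaining sets $\bigsqcup_{n\notin N'}X_n$ and
$\bigsqcup_{n\notin i(N')}Y_n$ are finite, and by \eqref{Item2} they have the
same cardinality. Any bijection between them combines with the maps $g_n$ into
a bijection $g\colon X\to Y$. Since $d(f(x),g(x))\leq c+t$ outside a finite
set, $g$ is close to $f$, and hence it is a coarse equivalence.

\eqref{Item1}$\Rightarrow$\eqref{Item2}: This is the usual connectedness
argument, as in \cite{BBFVW} and \cite[Lemma 1]{KhukhroValette}. Let $g$ be a
bijective coarse equivalence close to $f$. Choose $s$ so that
$d(f(x),g(x))\leq s$ for all $x$, and so that both $g$ and $g^{-1}$ send
adjacent vertices to points at distance at most $s$. Let $N$ be the set of $n$
such that $X_n$ is $s$-isolated and $g(X_n)$ meets an $s$-isolated piece of
$Y$, say $Y_{i(n)}$. The set $N$ is cofinite, since $g$ is injective and only
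finitely many points of $X$ and $Y$ lie in pieces that are not $s$-isolated.

Let $n\in N$. As $X_n$ is connected and $Y_{i(n)}$ is $s$-isolated, we have
$g(X_n)\subseteq Y_{i(n)}$. Symmetrically, $g^{-1}(Y_{i(n)})\subseteq X_n$.
Thus $g(X_n)=Y_{i(n)}$. It follows that $i$ is injective, that
$|X_n|=|Y_{i(n)}|$, and, by isolation again, that $f(X_n)\subseteq Y_{i(n)}$.
Finally, put $M=i(N)$. Then $g$ maps the finite set $\bigsqcup_{n\notin N}X_n$
bijectively onto $\bigsqcup_{n\notin M}Y_n$. So $M$ is cofinite and the two
sums in \eqref{Item2} agree.
\end{proof}

\subsection{The role of the hypotheses}\label{SubsecExamples}
It is asked in \cite[\S1]{BBFVW} whether the equivalence in Theorem
\ref{ThmMain} can fail for connected graphs that are not expanders. It can,
because of the density obstruction familiar from multiplication by $2$ on
$\mathbb Z$ (see \cite{Whyte}).

\begin{example}
For $n\geq1$, let $X_n=Y_n$ be the path on $\{0,\ldots,3n-1\}$. On this piece
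put
\[
f(x)=\begin{cases}\lfloor x/2\rfloor,& x<2n,\\ 2x-3n,& x\geq 2n,\end{cases}
\qquad
f'(y)=\begin{cases}2y,& y<n,\\ \lfloor (y+3n)/2\rfloor,& y\geq n.\end{cases}
\]
Both maps are $2$-Lipschitz on each piece, and their compositions move points
by at most $1$. So $f$ is a coarse equivalence of the coarse disjoint unions,
and it satisfies \eqref{Item2} with $i$ the identity. However, a map within an
integer distance $s$ of $f$ sends the first $2n$ points of $X_n$ into the first
$n+s$ points of $Y_n$ for all large $n$, so it is not injective.
\end{example}

Proposition \ref{PropMatch} also has a one-sided consequence. Let
$Y=\bigsqcup_nY_n$ be a coarse disjoint union of expander graphs, and let
$f\colon X\to Y$ have fibers of bounded cardinality. Suppose that, for some
$n_0$,
\begin{equation}\label{EqOneSided}
\sum_{n<n_0}|f^{-1}(Y_n)|\leq\sum_{n<n_0}|Y_n|
\quad\text{and}\quad |f^{-1}(Y_n)|\leq|Y_n|\ \text{ for } n\geq n_0.
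\end{equation}
If every point of $Y$ is within a fixed integer distance $c$ of $f(X)$, then
$f$ is close to an injection. Indeed, increasing $n_0$ preserves
\eqref{EqOneSided}, so we may assume that $Y_n$ is $c$-isolated for
$n\geq n_0$. For these $n$ we apply the proposition with $V=f^{-1}(Y_n)$, and
we inject the rest of $X$ arbitrarily into $\bigsqcup_{n<n_0}Y_n$.

In the arXiv version of \cite{BBFVW}, Theorem 3.4 asserts this conclusion for
coarse maps on u.l.f.\ spaces with no assumption on $f(X)$. The next example
shows that some assumption is needed. This does not affect the main theorem of
\cite{BBFVW}, since coarse equivalences satisfy the assumption above.

\begin{example}
Let $Y$ be as above, with $|Y_n|\geq2$ for all $n$. Since the degrees are
bounded and $|Y_n|\to\infty$, there are balls
$D_n=B_{r_n}(\{y_n\})\subseteq Y_n$ with $r_n\to\infty$ and
$|D_n|\leq|Y_n|/2$. Choose $C_n\subseteq Y_n\setminus D_n$ with $|C_n|=|D_n|$,
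and give
\[
X=\bigcup_n\Big(\big((Y_n\setminus D_n)\times\{0\}\big)\cup
\big(C_n\times\{1\}\big)\Big)\subseteq Y\times\{0,1\}
\]
the sum metric. The projection $f\colon X\to Y$ is coarse and at most
two-to-one, and $|f^{-1}(Y_n)|=|Y_n|$ for all $n$. Suppose that $g$ is an
injection within distance $s$ of $f$. If $Y_n$ is $s$-isolated, then $g$ maps
$f^{-1}(Y_n)$ into $Y_n$, and therefore onto $Y_n$. So $y_n=g(x)$ for some $x$
with $f(x)\in Y_n\setminus D_n$, and $r_n<s$. This fails for large $n$.
\end{example}

\end{document}
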